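\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\Tree}{\mathbb{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Euclidean distortion of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random regular graphs are the standard examples showing that Bourgain's embedding theorem is tight: on $n$ vertices, their least distortion in Euclidean space is $\Theta(\log n)$. The classical lower bound comes from the spectral gap, and the classical upper bound comes from the diameter. For cubic graphs the two differ by a factor of more than $4$. Where does the truth lie?

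We determine the distortion of a random $d$-regular graph to within an \emph{additive} $o(1)$. With high probability it equals
\[
 \sqrt{1-\tfrac{2\sqrt{d-1}}{d}}\;\cdot\Bigl\lceil \log_{d-1}\Bigl(\tfrac{d-2}{d}\,n\ln n\Bigr)\Bigr\rceil+o(1),
\]
provided the quantity inside the ceiling stays away from the integers. For all $n$ the formula is correct up to an additive constant. We also show that, up to an additive constant, no graph with the same maximum degree and diameter has larger distortion.
\end{abstract}

\section{Introduction}

The Euclidean distortion $c_2(X)$ of a finite metric space is the least $L$ for which some map $f$ into Hilbert space satisfies $\dist(x,y)\le\|f(x)-f(y)\|\le L\cdot\dist(x,y)$ for all $x,y$. Bourgain~\cite{Bou85} proved that $c_2(X)=O(\log n)$ for every $n$-point space. Linial, London, and Rabinovich~\cite{LLR95} showed that bounded-degree expanders attain this order, and observed that $c_2(X)$ is the value of a semidefinite program (SDP).

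This SDP has been solved for several highly symmetric families. They include hypercubes~\cite{Enf69}, cycles and their products~\cite{LM00}, and various distance-regular graphs~\cite{Val08,KK15,CGIK23}. In these cases symmetry reduces the program to a small one. The examples that make Bourgain's theorem tight have been understood much less precisely. The most basic of them is the random regular graph, which has no symmetry to exploit. To our knowledge, even the leading constant in its distortion was not known.

The question is how much of the obstruction to embedding an expander is seen by its second eigenvalue. The spectral lower bound compares the average edge with the average pair of vertices. An embedding has to control every edge and every pair, at all distance scales at once, and this might cost a constant factor more. We show that it does not. There is a cost, but it is additive and of order $\log\log n$, and it can be computed to within~$o(1)$.

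\subsection{Our results}

Fix $d\ge3$, and let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with $dn$ even. We give $G$ its shortest-path metric. ``With high probability'' (whp) means with probability $1-o(1)$ as $n\to\infty$. Throughout, we write
\[
 q=d-1,\qquad \rho=\frac{2\sqrt q}{d},\qquad \kappa=\kappa_d=\sqrt{1-\rho},\qquad
 t_n=\log_q\Bigl(\frac{d-2}{d}\,n\ln n\Bigr).
\]
The classical arguments, recalled in Section~\ref{sec:sdp}, combine with Friedman's theorem~\cite{Fri08} to give the following.

\begin{fact}\label{fact:old}
Whp, $(\kappa-o(1))\log_q n\le c_2(G)\le(1+o(1))\log_q n$.
\end{fact}

For $d=3$ we have $\kappa\approx0.239$. Our main theorem closes the gap.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $0<\eps<1$. Then whp
\[
 \kappa\,\lceil t_n-\eps\rceil-\eps\;\le\;c_2(G)\;\le\;\kappa\,\lceil t_n+\eps\rceil+\eps .
\]
In particular:
\begin{itemize}
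\item If $t_n$ stays bounded away from the integers, then $c_2(G)=\kappa\lceil t_n\rceil+o(1)$ in probability.
\item Without any condition on $n$, whp $c_2(G)=\kappa\,(\log_q n+\log_q\ln n)+O(1)$.
\end{itemize}
\end{theorem}

So the distortion is asymptotically a staircase function of $n$, with steps of height $\kappa$. The integer $\lceil t_n\rceil$ has a simple meaning. It is the largest $D$ for which the number of pairs at distance at least $D$ is polynomially larger than~$n$. Pairs at greater distance may exist, but they are too rare to affect the distortion.

The main part of the upper bound needs no randomness, and it gives a result about all graphs.

\begin{theorem}\label{thm:all}
Every connected graph $G$ of maximum degree at most $d$ and diameter $D\ge2$ satisfies
\[
 c_2(G)\le \kappa_d\,D+O_d\Bigl(\frac{\log D}{D}\Bigr).
\]
\end{theorem}

A random regular graph has diameter at most $t_n+O(1)$, so Theorem~\ref{thm:main} shows that this is optimal up to an additive constant. We also obtain two results on the constant in Bourgain's theorem. They do not determine that constant.
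\begin{itemize}
\item (Proposition~\ref{prop:girth}.) Random cubic graphs have distortion $(0.3450\ldots+o(1))\ln n$, but infinitely many cubic graphs have distortion at least $0.46\ln n$.
\item (Proposition~\ref{prop:avg}.) For quadratic \emph{average} distortion, every $n$-point metric space has an embedding with distortion $(0.3535\ldots+o(1))\ln n$. In this sense random cubic graphs are within $2.5\%$ of the worst possible metric.
\end{itemize}

\section{Methodology and related work}

\subsection{Distortion and semidefinite programming}\label{sec:sdp}

For a graph, it is enough to impose the upper bound in the definition of distortion on edges.

\begin{definition}
For a connected graph $G=(V,E)$, the quantity $c_2(G)^2$ is the minimum of $\max_{xy\in E}\|f(x)-f(y)\|^2$ over all Hilbert-space-valued $f$ with $\|f(x)-f(y)\|\ge\dist(x,y)$ for all $x,y$. This is an SDP in the Gram matrix of~$f$.
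\end{definition}

Mapping $V$ to the vertices of a regular simplex shows that $c_2(G)\le\diam(G)$. For the other direction, let
\[
 \Delta(f)=\E_{x,y}\|f(x)-f(y)\|^2,
\]
where $x,y$ are independent uniform vertices. If $G$ is $d$-regular with second adjacency eigenvalue $\lambda_2$, then the variational characterization of $\lambda_2$, applied to each coordinate, gives
\begin{equation}\label{eq:poincare}
 \E_{xy\in E}\|f(x)-f(y)\|^2\ge(1-\lambda_2/d)\,\Delta(f).
\end{equation}
Almost all pairs are at distance at least $(1-o(1))\log_q n$. Together with Theorem~\ref{thm:quoted} below, these observations prove Fact~\ref{fact:old}.

\subsection{Methodology and related work}

Our lower bound applies \eqref{eq:poincare} to atypically distant pairs. Linial and Magen~\cite{LM00} and Jolissaint and Valette~\cite{JV14} used matchings and permutations of distant pairs in this way. That approach loses a factor $\sqrt2$, because matched vertices could be sent to antipodal points. We show that the graph of distant pairs is quasirandom, even when its degree is a tiny power of $n$, and so we lose nothing. Quasirandomness is deduced from a cycle count, in the manner of Chung, Graham, and Wilson~\cite{CGW89}.

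Our embeddings are built from radial approximate eigenfunctions of the $d$-regular tree. These are the test functions of the Alon--Boppana bound~\cite{Nil04}. Their translates form the finite-range approximations to ``Gaussian waves'' studied in~\cite{Elo09,CGHV15,HV15}. We move them from the tree to a finite graph by taking norms over the fibers of the covering map, a device used by Friedman and Tillich~\cite{FT05}. Superposing waves of different radii then gives Theorem~\ref{thm:all}.

To reach error $o(1)$ on a random graph we must also deal with the rare pairs at distance greater than $\lceil t_n\rceil$. We do this with an explicit infinitesimal flex of the wave. It lengthens the vector at one chosen vertex while preserving, to first order, all other vector lengths and all edge lengths.

For other target spaces, the order of magnitude of the distortion of expanders has been studied extensively; see~\cite{Mat97} for $\ell_p$ and~\cite{Alt26,Pol26} for recent work on Banach spaces of finite cotype. Those results do not address sharp constants.

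\section{Preliminaries on random graphs, distances, and trees}

Implicit constants may depend on $d$ and on any other parameter that is fixed as $n\to\infty$. We write $B(x,r)$ for the ball of radius $r$ about $x$, viewed as an induced subgraph.

\subsection{Random regular graphs}

We quote three results.

\begin{theorem}\label{thm:quoted}
Fix $d\ge3$. Whp the following hold.
\begin{enumerate}
\item[(i)] (Huang--Yau~\cite{HY24}.) $\lambda_2(G)\le2\sqrt q+n^{-c}$, for some $c=c(d)>0$.
\item[(ii)] (Bollob\'as--Fernandez de la Vega~\cite{BF82}.) $\diam(G)\le t_n+C$, for some $C=C(d)$.
\item[(iii)] (See~\cite{Wor99}.) For any fixed $r$, every ball of radius $r$ contains at most one cycle.
\end{enumerate}
\end{theorem}

We compute probabilities in the configuration model. Each vertex has $d$ half-edges, and these are paired uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and conditioned on this it is uniform~\cite{Wor99}. Hence anything that holds whp in the configuration model holds whp for~$G$.

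\subsection{Long distances}\label{sec:long}

For an integer $t$ with $|t-t_n|\le2$, define
\[
 \Lambda_t=\frac{d\,q^t}{(d-2)\,n}=q^{\,t-t_n}\ln n,\qquad p_t=\exp(-\Lambda_t)=n^{-q^{\,t-t_n}} .
\]
Roughly, $p_t$ is the probability that two given vertices are at distance greater than $t$. We need to know that several such events behave independently.

\begin{definition}
A \emph{pattern} is a bipartite graph $\Gamma$ on a bounded number of distinct vertices of $G$, called left and right \emph{roots}. It has $e(\Gamma)$ edges. The event $\Far(\Gamma)$ says that $\dist_G(x,y)>t$ for every edge $xy$ of~$\Gamma$.
\end{definition}

We explore the pairing by growing disjoint trees, one from each root. To \emph{process} an unpaired half-edge at a tree vertex, reveal its partner. If the partner belongs to a vertex outside all the trees, attach that vertex as a child. Otherwise we have a \emph{collision}: nothing is attached, and both half-edges are \emph{lost}. A half-edge at a vertex of depth $j$ has \emph{weight} $1/(dq^j)$.

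Fix $0<\eta\le1/10$ and let $h=\lfloor\eta\log_q n\rfloor$. The \emph{initial exploration} processes all half-edges at depth $0$ in all the trees, then those at depth $1$, and so on through depth $h-1$. It reveals every edge that meets a vertex within distance $h-1$ of a root. Let $w$ be the total weight lost during it.

\begin{lemma}\label{lem:far}
In the configuration model:
\begin{enumerate}
\item[(a)] For every pattern $\Gamma$,
\[
 \PP[\Far(\Gamma)\mid\text{initial exploration}]\le(1+O(n^{-\eta/3}))\;p_t^{\,e(\Gamma)(1-2w)} .
\]
\item[(b)] If $\Gamma$ is a single edge, then $\PP[\Far(\Gamma)\text{ and }w=0]\ge(1-O(n^{-\eta/3}))\,p_t$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. Call a vertex \emph{$j$-full} if the non-backtracking walks of length at most $j$ starting from it have distinct endpoints. If the roots are $j$-full and at pairwise distance greater than $2j$, then no collision occurs while depths $0,\dots,j-1$ are processed. Conversely, if $w=0$ then all the roots are $h$-full.

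\subsection{The covering tree}

Let $\Tree$ be the infinite $d$-regular tree, and let $G=(V,E)$ be connected with maximum degree at most $d$. There is a map $\pi:\Tree\to V$ such that, whenever $\pi(v)=x$, the neighbors of $v$ map to the neighbors of $x$, once each, together with $d-\deg(x)$ copies of $x$. One constructs it outward from a root. The same outward construction shows that $\mathrm{Aut}(\pi)=\{g\in\mathrm{Aut}(\Tree):\pi g=\pi\}$ is transitive on each fiber. If $G$ is $d$-regular, $\pi$ is the universal covering map.

A family $(F_v)_{v\in\Tree}$ of vectors in $\ell_2(\Tree)$ is \emph{equivariant} if $F_{gv}(gz)=F_v(z)$ for all $g\in\mathrm{Aut}(\pi)$. It has \emph{radius} $R$ if each $F_v$ is supported within distance $R$ of~$v$.

\begin{lemma}\label{lem:push}
Given an equivariant family of radius $R$, there are vectors $(f_x)_{x\in V}$ with the following properties.
\begin{itemize}
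\item $\|f_{\pi(v)}\|=\|F_v\|$ for all $v$.
\item $\|f_x-f_y\|\le\sup_{u\sim v}\|F_u-F_v\|$ for every edge $xy$ of $G$.
\item $f_x\perp f_y$ whenever $\dist(x,y)>2R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $v\in\pi^{-1}(x)$. Define $f_x\in\ell_2(V)$ by letting $f_x(z)$ be the norm of the restriction of $F_v$ to $\pi^{-1}(z)$. By equivariance this does not depend on $v$, and the first property is immediate. For the second, lift $xy$ to an edge of $\Tree$ and apply the triangle inequality in each fiber. For the third, $\pi$ does not increase distances, so $f_x$ is supported in $B(x,R)$.
\end{proof}

\section{The eigenvalue bound for distant pairs}

In this section $t=\lceil t_n-\eps\rceil-1$. Thus $t<t_n-\eps$, and $p:=p_t\ge n^{-q^{-\eps}}$. We show that no map can separate all pairs at distance greater than $t$ appreciably better than it separates an average pair.

\begin{proposition}\label{prop:quasi}
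There is $c>0$ such that whp the following holds. For every Hilbert-space-valued $f$ with $\max_x\|f(x)\|\le B$, there are $x,y$ with $\dist(x,y)>t$ and
\[
 \|f(x)-f(y)\|^2\le\Delta(f)+n^{-c}B^2 .
\]
\end{proposition}

\begin{proof}
Let $\eta=\min\{1/10,\,(1-q^{-\eps})/4\}$ and $m=\lceil n^{1-3\eta}\rceil$, so that $mp\ge n^{\eta}$. Independently of $G$, sample independent uniform vertices $x_1,\dots,x_m,y_1,\dots,y_m$. Call a sample \emph{good} if it is $h$-full and all the other $2m-1$ samples are at distance greater than $2h$ from it. Define an $m\times m$ matrix by
\[
 N_{ab}=\frac1{mp}\cdot\mathbf 1[x_a,y_b\text{ are good and }\dist(x_a,y_b)>t].
\]
Let $u=m^{-1/2}(1,\dots,1)^\top$ and $z=u^\top Nu$. Our goal is to show that $N$ is close to $uu^\top$.

\medskip\noindent\emph{The mean.} Given $G$, $x_a$, and $y_b$, the probability that some other sample lies within distance $2h$ of $x_a$ or $y_b$ is $O(mq^{2h}/n)=O(n^{-\eta})$. So Lemma~\ref{lem:far}(b) gives
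\begin{equation}\label{eq:mean}
 \E z\ge1-O(n^{-\eta/3}).
\end{equation}

\noindent\emph{The trace.} Fix an integer $k\ge1+1/\eta$, and expand $(mp)^{2k}\,\tr\,(NN^\top)^k$ as a sum over closed walks of length $2k$ in $K_{m,m}$. Consider a walk that visits $v$ distinct indices and $e$ distinct edges. Its term is an indicator. For the indicator to be $1$, the $v$ samples must be distinct vertices, and the pattern $\Gamma$ traced by the walk must satisfy both $w=0$ and $\Far(\Gamma)$. By Lemma~\ref{lem:far}(a), this has probability at most $(1+O(n^{-\eta/3}))p^e$. There are three kinds of walks.
\begin{itemize}
\item Walks with $v=2k$ are cycles. They contribute at most $(1+O(n^{-\eta/3}))(mp)^{2k}$.
\item Walks that trace a tree have $e\le k$ and $v=e+1$. They contribute $O(m(mp)^k)$.
\item All other walks have $v\le e$ and $v\le2k-1$. They contribute $O((mp)^{2k-1})$.
\end{itemize}
Since $mp\ge n^\eta$ and $m\le n$, we obtain
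\begin{equation}\label{eq:trace}
 \E\,\tr\,(NN^\top)^k\le1+O(n^{-\eta/3}).
\end{equation}

\noindent\emph{Quasirandomness.} Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $N$. Note that $0\le z\le\sigma_1$ and $z^{2k}\ge1+k(z^2-1)$. Therefore
\[
 Y:=\tr\,(NN^\top)^k-1-2k(z-1)\;\ge\;(\sigma_1^{2k}-z^{2k})+\sigma_2^{2k}+k(z-1)^2 ,
\]
and the three terms on the right are nonnegative. By \eqref{eq:mean} and \eqref{eq:trace}, $\E Y=O(n^{-\eta/3})$, so whp $Y\le n^{-\eta/6}$. In that case $|z-1|$, $|\sigma_1-1|$, and $\sigma_2$ are all $O(n^{-\eta/(12k)})$.

Let $\xi,\zeta$ be the top left and right singular vectors. Then $z=\sigma_1\la\xi,u\ra\la\zeta,u\ra+O(\sigma_2)$, while $\|\xi\zeta^\top-uu^\top\|_F^2=2-2\la\xi,u\ra\la\zeta,u\ra$. Hence there is $c'\in(0,1/4)$ such that whp
\begin{equation}\label{eq:quasi}
 \|N-uu^\top\|_{\mathrm{op}}\le n^{-c'} .
\end{equation}

\noindent\emph{Conclusion.} Whp, $G$ is such that \eqref{eq:quasi} holds with probability at least $1/2$ over the samples. Fix such a $G$, and any $f$. Put $K_{ab}=\|f(x_a)-f(y_b)\|^2$. The average of the entries of $K$ has mean $\Delta(f)$ and variance $O(B^4/m)$, and $m\ge n^{0.7}$. By Chebyshev's inequality, some choice of samples satisfies \eqref{eq:quasi} and makes this average at most $\Delta(f)+n^{-1/4}B^2$.

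Expanding $K_{ab}=\|f(x_a)\|^2+\|f(y_b)\|^2-2\la f(x_a),f(y_b)\ra$ shows that $K$ has trace norm at most $4mB^2$. So
\[
 \frac1m\sum_{a,b}N_{ab}K_{ab}\le\frac1{m^2}\sum_{a,b}K_{ab}+4n^{-c'}B^2\le\Delta(f)+5n^{-c'}B^2 .
\]
The weights $N_{ab}/m$ are nonnegative and sum to $z\ge1-n^{-c'}$. They are supported on pairs at distance greater than $t$. Since $\Delta(f)\le4B^2$, one of these pairs satisfies the claim with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $f$ be an optimal embedding, translated so that it vanishes at some vertex. Whp $c_2(G)\le\diam(G)=O(\log n)$, so we may take $B=O(\log^2n)$. Since $f$ does not contract distances, Proposition~\ref{prop:quasi} gives $\Delta(f)\ge(t+1)^2-o(1)$. By \eqref{eq:poincare} and Theorem~\ref{thm:quoted}(i),
\[
 c_2(G)^2\ge(\kappa^2-n^{-c})\bigl((t+1)^2-o(1)\bigr)=\kappa^2\lceil t_n-\eps\rceil^2-o(1).\qedhere
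\]
\end{proof}

\section{Embeddings for random graphs}

The lower bound suggests what an optimal embedding should look like. Write $D$ for the largest distance that it has to serve. All vertices should lie on a sphere of radius $D/\sqrt2$, distant vertices should be orthogonal, and adjacent vertices should have correlation $\rho$. Edges then have length $\kappa D$. We construct such vectors on the tree and push them down to~$G$.

\subsection{Waves on the tree}

For an integer $R\ge0$, let $a_j=\sqrt{2/(R+2)}\,\sin\frac{(j+1)\pi}{R+2}$ for $0\le j\le R$. Then $\sum_ja_j^2=1$ and $\sum_ja_ja_{j+1}=\cos\frac{\pi}{R+2}$. Let $n_j$ be the size of a sphere of radius $j$ in $\Tree$. Define the unit vectors
\[
 W^R_v(z)=\begin{cases}a_j/\sqrt{n_j}&\text{if }\dist(v,z)=j\le R,\\0&\text{otherwise.}\end{cases}
\]
This family is equivariant and has radius $R$. Let $\varphi_1$ and $\varphi_2$ be the values of $\la W^R_u,W^R_v\ra$ when $\dist(u,v)=1$ and $\dist(u,v)=2$, respectively.

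\begin{lemma}\label{lem:wave}
We have $\rho\cos\frac{\pi}{R+2}\le\varphi_1\le\rho$. Hence adjacent $u,v$ satisfy
\[
 \|W^R_u-W^R_v\|^2\le2\kappa^2+\frac{\pi^2}{(R+2)^2}.
\]
Moreover, $\tau:=(\varphi_1^2-\varphi_2)/(1-\varphi_1^2)$ lies in $[0,1/2]$ once $R$ is large enough in terms of $d$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency operator of $\Tree$, whose norm is $d\rho$, and let $W=W^R_v$. By symmetry,
\[
 d\varphi_1=\la W,AW\ra=2\sqrt d\,a_0a_1+2\sqrt q\sum_{j\ge1}a_ja_{j+1},
\]
which gives the bounds on $\varphi_1$. Likewise $dq\,\varphi_2=\|AW\|^2-d$, and $d\varphi_1\le\|AW\|\le d\rho$. The first of these inequalities gives $\varphi_2\ge(d\varphi_1^2-1)/q$, that is, $\tau\le1/q\le1/2$. Since $\varphi_1\to\rho$ as $R\to\infty$, the two together give $\tau\to1/q$.
\end{proof}

Next we lengthen the vectors on a sparse set at almost no cost to the edges. Simply rescaling them would lengthen the incident edges by the same order, which we cannot afford. Instead we let the neighboring vectors tilt.

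\begin{lemma}\label{lem:flex}
Let $R$ be large in terms of $d$, let $r\ge1$, and let $\alpha\ge0$. Let $S\subseteq V$, and suppose that every ball of radius $r+1$ in $\Tree$ contains at most $Q$ vertices of $\pi^{-1}(S)$. Then there is an equivariant family $(F_v)$ of radius $R+1$ such that
\begin{align*}
 \|F_v\|^2&\ge1+2\alpha\cdot\mathbf 1[\pi(v)\in S]&&\text{for all }v,\\
 \|F_u-F_v\|^2&\le2\kappa^2+\frac{\pi^2}{(R+2)^2}+2\alpha Q\,2^{-r}+4\alpha^2Q^2&&\text{for all }u\sim v.
\end{align*}
\end{lemma}

\begin{proof}
Write $W_v=W_v^R$. Fix a vertex $z\in\Tree$, and for $v\ne z$ let $v'$ be the neighbor of $v$ that is closer to $z$. Define
\[
 \delta^z_z=W_z,\qquad
 \delta^z_v=\frac{\tau^{j-1}}{1+\varphi_1}\,(W_{v'}-\varphi_1W_v)\quad\text{if }1\le j=\dist(z,v)\le r,
\]
and $\delta^z_v=0$ otherwise. Then $\|\delta^z_v\|\le1$, and $\la\delta_v^z,W_v\ra=\mathbf 1[v=z]$.

Consider an edge $v'v$ with $\dist(z,v)=j$. For $1\le j\le r$,
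\[
 \la\delta^z_v,\,W_v-W_{v'}\ra=-\tau^{j-1}\,\frac{1-\varphi_1^2}{1+\varphi_1}=-\tau^{j-1}(1-\varphi_1).
\]
For $2\le j\le r+1$, the definition of $\tau$ gives
\[
 \la\delta^z_{v'},\,W_v-W_{v'}\ra=\tau^{j-2}\,\frac{\varphi_2-\varphi_1^2}{1+\varphi_1}=-\tau^{j-1}(1-\varphi_1).
\]
For $j=1$ this last inner product is $\varphi_1-1$, so the final expression is correct in that case too. Therefore $\la\delta^z_v-\delta^z_{v'},W_v-W_{v'}\ra$ vanishes unless $j=r+1$, in which case it is at most $\tau^r\le2^{-r}$.

Now set
\[
 F_v=W_v+\alpha\sum_{z\in\pi^{-1}(S)}\delta_v^z .
\]
This family is equivariant and has radius $R+1$. For a given vertex or edge, at most $Q$ of the vertices $z$ contribute. Expanding the squares and using Lemma~\ref{lem:wave} gives both bounds.
\end{proof}

\subsection{Combining the scales}

\begin{proposition}\label{prop:embed}
Let $G$ be connected with maximum degree at most $d$. Let $D$ be large in terms of $d$, and suppose that $\diam(G)\le D+C$ with $0\le C\le D$. Suppose that every pair at distance greater than $D$ has an endpoint in $S$, where $S,r,Q$ are as in Lemma~\ref{lem:flex}. Then
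\[
 c_2(G)^2\le\kappa^2D^2+O(\log D)+6CQ\,2^{-r}D+72\,C^2Q^2,
\]
with an absolute implicit constant.
\end{proposition}

\begin{proof}
Let $k$ be the largest integer with $2^k\le D/7$. For $0\le j\le k$, put $R_j=2^j-1$ and $m_j=8\cdot4^j$. Then $\sum_jm_j\le D^2/4$, so
\[
 M:=D^2/2-\textstyle\sum_jm_j\in[D^2/4,\,D^2/2].
\]
Let $f^j$ be the result of applying Lemma~\ref{lem:push} to $W^{R_j}$. Let $f^*$ be the result of applying it to the family of Lemma~\ref{lem:flex}, with $R=R_k$ and $\alpha=6C/D$. Define
\[
 f(x)=\sqrt{M}\,f^*_x\;\oplus\;\bigoplus_{j=0}^k\sqrt{m_j}\,f^j_x .
\]

We first check that $f$ does not contract distances. Let $\ell=\dist(x,y)\ge1$. If $\ell\le2^{k+2}-2$, choose $j\le k$ with $2R_j<\ell\le2^{j+2}-2$. Then $f^j_x\perp f^j_y$, so $\|f(x)-f(y)\|^2\ge2m_j\ge\ell^2$. Otherwise $\ell>2(R_k+1)$, and $x,y$ are orthogonal in every summand. So
\[
 \|f(x)-f(y)\|^2=\|f(x)\|^2+\|f(y)\|^2\ge D^2 .
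\]
This suffices if $\ell\le D$. If $\ell>D$, then $x$ or $y$ lies in $S$, and the bound improves to $D^2+2\alpha M\ge D^2+3CD\ge(D+C)^2\ge\ell^2$.

For an edge $xy$, Lemmas~\ref{lem:wave} and~\ref{lem:flex} give
\[
 \|f(x)-f(y)\|^2\le2\kappa^2\cdot\frac{D^2}2+\sum_{j=0}^k\frac{\pi^2m_j}{4^j}+\frac{\pi^2M}{4^k}+M\bigl(2\alpha Q2^{-r}+4\alpha^2Q^2\bigr).
\]
The sum over $j$ is $O(\log D)$. The next term is $O(1)$ because $2^k>D/14$. The last term is at most $6CQ2^{-r}D+72C^2Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Proposition~\ref{prop:embed} with $S=\emptyset$ and $C=Q=0$, and take square roots. For bounded $D$, use $c_2(G)\le D$.
\end{proof}

\subsection{The exceptional pairs in a random graph}

Now let $t=\lceil t_n+\eps\rceil$. Then $p_t\le n^{-(1+2\theta)}$, where $\theta=(q^\eps-1)/2>0$. It remains to show that the pairs at distance greater than $t$ can be covered by a set that is sparse \emph{everywhere}.

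\begin{proposition}\label{prop:sparse}
There is $K=K(d,\eps)$ such that the following holds for every fixed $r$. Whp there is a set $S$ that contains an endpoint of every pair at distance greater than $t$, and has at most $K$ vertices in every ball of radius~$r$.
\end{proposition}

\begin{proof}
Take $\eta=1/10$. Fix an integer $L>2/\theta$, and then an integer $J$ with
\[
 \frac{16L}{dq^J}\le\frac{\theta}{1+2\theta}.
\]
Let $S_1$ be the set of vertices that are not $J$-full. Let $S_2$ be the set of $J$-full vertices that have a \emph{partner}, meaning a $J$-full vertex at distance greater than $t$. Then $S=S_1\cup S_2$ meets every pair at distance greater than $t$. Let $b$ be the size of a ball of radius $2J$ in $\Tree$.

If $x\in S_1$, then $B(x,J)$ contains a cycle of length at most $2J$. Apply Theorem~\ref{thm:quoted}(iii) with radius $r+J$. Whp, for every $v$, all of $S_1\cap B(v,r)$ is within distance $J$ of a single such cycle. So this set has at most $2Jb$ elements.

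Suppose next that some ball of radius $r$ contains $b^2L^2$ vertices of $S_2$. Greedily choose $bL^2$ of them at pairwise distance greater than $2J$, and choose a partner for each. Either $L$ of them have the same partner, or there are at least $bL$ distinct partners. In the latter case, $L$ of the partners are at pairwise distance greater than $2J$. Every partner is at distance greater than $t-2r>2J$ from the whole ball. In both cases we get a pattern $\Gamma$ with $L$ left roots and $L$ edges, either a star or a matching, such that:
\begin{enumerate}
\item[(1)] the roots are $J$-full and at pairwise distance greater than $2J$;
\item[(2)] the left roots are at pairwise distance at most $2r$;
\item[(3)] $\Far(\Gamma)$ holds.
\end{enumerate}
There are $O(n^{2L})$ such patterns. It is enough to show that each satisfies (1)--(3) with probability $o(n^{-2L})$.

The initial exploration has $O(n^{\eta})$ steps, and each is a collision with conditional probability $O(n^{\eta-1})$. So the probability of at least $4L$ collisions is $O(n^{-4L(1-2\eta)})=o(n^{-2L})$. If there are fewer, and (1) holds, then all lost half-edges have depth at least $J$. This gives $2w\le16L/(dq^J)$, and hence $p_t^{1-2w}\le n^{-(1+\theta)}$.

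For large $n$, event (2) is determined by the initial exploration. Its probability is $O(n^{-(L-1)})$, since the vertex labels are exchangeable and balls of radius $2r$ have bounded size. By Lemma~\ref{lem:far}(a), the probability of (1)--(3) is therefore at most
\[
 O\bigl(n^{-(L-1)}\cdot n^{-(1+\theta)L}\bigr)+o(n^{-2L})=O(n^{-2L+1-\theta L})+o(n^{-2L})=o(n^{-2L}).
\]
So we may take $K=2Jb+b^2L^2$, which does not depend on $r$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $r$, and apply Proposition~\ref{prop:sparse} and Theorem~\ref{thm:quoted}(iii) with radius $r+1$. A ball of radius $r+1$ in $\Tree$ consists of the non-backtracking walks of length at most $r+1$ from some vertex $x$ of $G$. Since $B(x,r+1)$ has at most one cycle, such a walk is determined by its endpoint and the signed number of times it winds around that cycle. So at most $2r+3$ of these walks have any given endpoint, and we may take $Q=K(2r+3)$ in Lemma~\ref{lem:flex}.

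Apply Proposition~\ref{prop:embed} with $D=t$ and with $C$ from Theorem~\ref{thm:quoted}(ii). Taking square roots, whp
\[
 c_2(G)\le\kappa\,t+\frac{3CK(2r+3)}{\kappa\,2^{r}}+o(1).
\]
Neither $C$ nor $K$ depends on $r$, so we can choose $r$ to make the middle term smaller than $\eps/2$.
\end{proof}

\section{Beyond random graphs}

Theorem~\ref{thm:all} says that random graphs are nearly extremal for their diameter. They are not extremal for their number of vertices.

\begin{proposition}\label{prop:girth}
There are infinitely many cubic graphs $G$ with $c_2(G)\ge0.46\ln|V(G)|$.
\end{proposition}

\begin{proof}
Weiss~\cite{Wei84} showed that there are arbitrarily large connected cubic graphs $G_0$ of girth $g\ge(4/3-o(1))\log_2|V(G_0)|$. Hall, Puder, and Sawin~\cite{HPS18} showed that for every $k$, such a $G_0$ has a $k$-sheeted cover $G$ whose new eigenvalues are all at most $2\sqrt2$. Here the new eigenvalues are those of the adjacency operator on functions that sum to zero on each fiber. In particular, $G$ is connected.

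Distinct vertices in a fiber are at distance at least $g$. Let $f$ be an optimal embedding of $G$, and let $f_0$ be $f$ minus its fiberwise mean. Averaging $\|f(x)-f(y)\|^2\ge g^2$ over distinct pairs in a fiber gives $\frac{2k}{k-1}\E\|f_0\|^2\ge g^2$. The decomposition $f=f_0+(f-f_0)$ is orthogonal and is preserved by the adjacency operator. Hence
\[
 c_2(G)^2\ge\E_{xy\in E}\|f_0(x)-f_0(y)\|^2\ge2\kappa_3^2\,\E\|f_0\|^2\ge(1-1/k)\,\kappa_3^2\,g^2 .
\]
Since $4\kappa_3/(3\ln2)>0.46$, it suffices to take $k$ to be a large constant.
\end{proof}

The picture is different for quadratic average distortion (see~\cite{Rab08,Nao14}), where only the mean squared distance has to be preserved. By \eqref{eq:poincare}, a random cubic graph still needs distortion $(\kappa_3/\ln2-o(1))\ln n$, and $\kappa_3/\ln 2=0.3450\ldots$. The next result shows that $(1/\sqrt8+o(1))\ln n$ is always enough. Its embedding, by square roots of exponential kernels, is the one used by Besson, Courtois, and Gallot~\cite{BCG95}.

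\begin{proposition}\label{prop:avg}
For every $n$-point metric space $X$ and every probability measure $\mu$ on $X$, there is a $1$-Lipschitz map $f$ into Hilbert space with
\[
 \E\|f(x)-f(y)\|^2\ge\frac{8-o(1)}{\ln^2n}\;\E\,\dist(x,y)^2,\qquad x,y\sim\mu\text{ independent}.
\]
The $o(1)$ depends only on $n$.
\end{proposition}

\begin{proof}
Normalize so that $\E\,\dist(x,y)^2=1$, and fix a small $\eps>0$. We may assume that every $1$-Lipschitz real function has variance at most $4/\ln^2n$, since otherwise that function proves the claim. By the Efron--Stein inequality $\dist(x,y)$ has variance $o(1)$, so its mean is $1-o(1)$.

Let $X_0=\{z:\E_x\dist(x,z)\ge1-\eps/2\}$. Chebyshev's inequality gives $\mu(X_0)=1-o(1)$. It also gives $\mu\{x:\dist(x,z)<1-\eps\}=o(1)$, uniformly over $z\in X_0$.

Put $\beta=(\ln n)/(1-2\eps)$. For each $x\in X$, let $P_x$ be the probability vector on $X_0$ proportional to $\exp(-\beta\,\dist(x,\cdot))$. To compare $x$ and $y$, interpolate linearly between their exponents. Along the resulting path of probability vectors $P$,
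\[
 \bigl\|(\sqrt P)'\bigr\|^2=\frac{\beta^2}4\,\mathbf{Var}_{z\sim P}\bigl[\dist(x,z)-\dist(y,z)\bigr]\le\frac{\beta^2}4\dist(x,y)^2 .
\]
So $f(x)=(2/\beta)\sqrt{P_x}$ is $1$-Lipschitz.

Write $\sqrt{P_x}=g_x+g'_x$, where $g_x$ is the restriction to those $z$ with $\dist(x,z)<1-\eps$. For $x\in X_0$ the normalizing sum of $P_x$ is at least $1$, so $\|g'_x\|^2\le n\exp(-\beta(1-\eps))=o(1)$. Hence $\E\|g'_x\|=o(1)$. By Cauchy--Schwarz,
\[
 \|\E g_x\|^2\le\sum_{z\in X_0}\mu\{x:\dist(x,z)<1-\eps\}\cdot\E_xP_x(z)=o(1).
\]
Thus $\E\|f(x)-f(y)\|^2=(8/\beta^2)(1-\|\E\sqrt{P_x}\|^2)=(8-o(1))/\beta^2$. Now let $\eps\to0$.
\end{proof}

\section{Conclusions}

We have determined the Euclidean distortion of a random regular graph to within $o(1)$, except in the narrow windows where it climbs from one step to the next. Several questions remain.
\begin{itemize}
\item What happens inside those windows? There the graph of the most distant pairs has subpolynomial degree, and its least eigenvalue should start to matter.
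\item What is the sharp constant in Bourgain's theorem? By the proof of Proposition~\ref{prop:girth}, a small enough upper bound would improve the Moore bound on girth by a constant factor.
\item Is $1/\sqrt8$ the sharp constant for quadratic average distortion?
\item What are the leading constants for embeddings of a random regular graph into $\ell_1$, or into $\ell_p$ with $p\ne2$?
\end{itemize}

\begin{thebibliography}{CGHV15}
\small
\bibitem[Alt26]{Alt26} D.~J. Altschuler. Long-range expanders: construction and cutoff. arXiv:2609.14945, 2026.
\bibitem[BCG95]{BCG95} G.~Besson, G.~Courtois, and S.~Gallot. Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative. \emph{Geom. Funct. Anal.} 5, 1995.
\bibitem[BF82]{BF82} B.~Bollob\'as and W.~Fernandez de la Vega. The diameter of random regular graphs. \emph{Combinatorica} 2, 1982.
\bibitem[Bou85]{Bou85} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52, 1985.
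\bibitem[CGHV15]{CGHV15} E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, and B.~Vir\'ag. Invariant Gaussian processes and independent sets on regular graphs of large girth. \emph{Random Structures Algorithms} 47, 2015.
\bibitem[CGIK23]{CGIK23} S.~Cioab\u{a}, H.~Gupta, F.~Ihringer, and H.~Kurihara. The least Euclidean distortion constant of a distance-regular graph. \emph{Discrete Appl. Math.} 325, 2023.
\bibitem[CGW89]{CGW89} F.~Chung, R.~Graham, and R.~Wilson. Quasi-random graphs. \emph{Combinatorica} 9, 1989.
\bibitem[Elo09]{Elo09} Y.~Elon. Gaussian waves on the regular tree. Preprint, 2009.
\bibitem[Enf69]{Enf69} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8, 1969.
\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.
\bibitem[FT05]{FT05} J.~Friedman and J.-P. Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \emph{SIAM J. Discrete Math.} 19, 2005.
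\bibitem[HPS18]{HPS18} C.~Hall, D.~Puder, and W.~Sawin. Ramanujan coverings of graphs. \emph{Adv. Math.} 323, 2018.
\bibitem[HV15]{HV15} V.~Harangi and B.~Vir\'ag. Independence ratio and random eigenvectors in transitive graphs. \emph{Ann. Probab.} 43, 2015.
\bibitem[HY24]{HY24} J.~Huang and H.-T. Yau. Spectrum of random $d$-regular graphs up to the edge. \emph{Comm. Pure Appl. Math.} 77, 2024.
\bibitem[JV14]{JV14} P.-N. Jolissaint and A.~Valette. $L^p$-distortion and $p$-spectral gap of finite graphs. \emph{Bull. Lond. Math. Soc.} 46, 2014.
\bibitem[KK15]{KK15} T.~Kobayashi and T.~Kondo. The Euclidean distortion of generalized polygons. \emph{Adv. Geom.} 15, 2015.
\bibitem[LLR95]{LLR95} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15, 1995.
\bibitem[LM00]{LM00} N.~Linial and A.~Magen. Least-distortion Euclidean embeddings of graphs: products of cycles and expanders. \emph{J. Combin. Theory Ser. B} 79, 2000.
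\bibitem[Mat97]{Mat97} J.~Matou\v{s}ek. On embedding expanders into $\ell_p$ spaces. \emph{Israel J. Math.} 102, 1997.
\bibitem[Nao14]{Nao14} A.~Naor. Comparison of metric spectral gaps. \emph{Anal. Geom. Metr. Spaces} 2, 2014.
\bibitem[Nil04]{Nil04} A.~Nilli. Tight estimates for eigenvalues of regular graphs. \emph{Electron. J. Combin.} 11, 2004.
\bibitem[Pol26]{Pol26} A.~R. Polavarapu. Linear cotype bounds for nonlinear spectral gaps of scalar expanders. arXiv:2611.05649, 2026.
\bibitem[Rab08]{Rab08} Y.~Rabinovich. On average distortion of embedding metrics into the line. \emph{Discrete Comput. Geom.} 39, 2008.
\bibitem[Val08]{Val08} F.~Vallentin. Optimal distortion embeddings of distance regular graphs into Euclidean spaces. \emph{J. Combin. Theory Ser. B} 98, 2008.
\bibitem[Wei84]{Wei84} A.~Weiss. Girths of bipartite sextet graphs. \emph{Combinatorica} 4, 1984.
\bibitem[Wor99]{Wor99} N.~Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics}, 1999.
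\end{thebibliography}

\appendix

\section{Joint probabilities of long distances}\label{app}

Here we prove Lemma~\ref{lem:far}. The method is the usual exposure of neighborhoods, as in~\cite{BF82}, applied to several roots at once.

\subsection{Setup and notation}

Let $s=\lfloor t/2\rfloor$. After the initial exploration of Section~\ref{sec:long}, we run two more phases.
\begin{itemize}
\item In the \emph{left phase}, we process depths $h,\dots,s-1$ of the left trees, level by level.
\item In the \emph{right phase}, we process depths $h,\dots,t-s-1$ of the right trees, level by level.
\end{itemize}
Both $q^s$ and $q^{t-s}$ are $\Theta(\sqrt{n\ln n})$. So the whole process has $O(\sqrt{n\ln n})$ steps, and its trees have $O(\sqrt{n\ln n})$ vertices. At each step, the revealed partner is uniform among the other unpaired half-edges.

Call a half-edge at a tree vertex \emph{live} if it does not lead to the parent and has not been lost. Consider a tree whose depths below $j$ have been processed. Let $\nu_i$ and $\ell_i$ be its numbers of live and lost half-edges at depth $i$. Then $\nu_0=d-\ell_0$, and $\nu_i=q\nu_{i-1}-\ell_i$ for $1\le i\le j$. Hence
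\begin{equation}\label{eq:live}
 \nu_j=dq^j\Bigl(1-\sum_{i\le j}\frac{\ell_i}{dq^i}\Bigr)\ge dq^j\,(1-\text{total weight lost so far}).
\end{equation}

\subsection{The upper bound}

Condition on the initial exploration, and let $Z$ be the number of collisions in the two later phases. Each step is a collision with conditional probability $O(\sqrt{\ln n/n})$. So $Z$ is dominated by a binomial variable with mean $O(\ln n)$, and for large $n$,
\[
 \PP[Z>n^{\eta/2}]\le\exp(-n^{\eta/2}).
\]
These collisions involve only half-edges at depth at least $h$. Thus, as long as there have been at most $n^{\eta/2}$ of them, the total weight lost is at most
\[
 \bar w:=w+q\,n^{-\eta/2}.
\]
We may assume $\bar w<1$, since otherwise the claimed bound exceeds $1$.

Consider a step of the right phase in the tree of a root $y$. Call it \emph{fatal} if the partner lies at depth $s$ in the tree of a $\Gamma$-neighbor $x$ of $y$. A fatal step exhibits a path from $x$ to $y$ of length at most $(t-s-1)+1+s=t$. So on $\Far(\Gamma)$ no step is fatal.

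The live half-edges at depth $s$ of a left tree are all unpaired. By \eqref{eq:live}, a step that is preceded by at most $n^{\eta/2}$ late collisions is fatal with conditional probability at least
\[
 \gamma_y:=\deg_\Gamma(y)\,(1-\bar w)\,q^s/n .
\]
Hence the product of the factors $\mathbf 1[\text{step is not fatal}]/(1-\gamma_y)$, taken over such steps, is a nonnegative supermartingale starting at $1$.

On the event $Z\le n^{\eta/2}$, inequality \eqref{eq:live} also shows that the right phase takes at least
\[
 (1-\bar w)\sum_{j=h}^{t-s-1}dq^j=(1-\bar w)\,\frac{d\,(q^{t-s}-q^h)}{d-2}
\]
steps in each right tree. Markov's inequality, applied to the supermartingale, now gives
\[
 \PP[\Far(\Gamma),\;Z\le n^{\eta/2}]\le\exp\bigl(-e(\Gamma)\,\Lambda_t\,(1-\bar w)^2(1-q^{h+s-t})\bigr).
\]
We have $\Lambda_t=O(\ln n)$, and $(1-\bar w)^2(1-q^{h+s-t})\ge1-2w-O(n^{-\eta/2})$. So the right side is at most $(1+O(n^{-\eta/3}))\,p_t^{\,e(\Gamma)(1-2w)}$. The term $\exp(-n^{\eta/2})$ is negligible in comparison, because $p_t\ge n^{-O(1)}$. This proves part~(a).

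\subsection{The lower bound}

Let $x$ be the left root and $y$ the right root. The initial exploration has a collision with probability $O(n^{2\eta-1})$. The left phase reveals a partner in the tree of $y$ with probability $O(n^{\eta}\sqrt{\ln n/n})=O(n^{-1/3})$. Suppose that neither happens. Then $w=0$, and the tree of $x$ spans $B(x,s)$. This tree has at most $dq^s$ unpaired half-edges.

The right phase has at most $dq^{t-s}/(d-2)$ steps. Each reveals a partner in the tree of $x$ with conditional probability at most $(q^s/n)(1+O(\sqrt{\ln n/n}))$. So the probability that none does is at least
\[
 \Bigl(1-\frac{q^s}n\bigl(1+O(\sqrt{\ln n/n})\bigr)\Bigr)^{dq^{t-s}/(d-2)}\ge(1-O(n^{-1/3}))\,p_t .
\]
In that case the tree of $y$ spans $B(y,t-s)$, and it is disjoint from $B(x,s)$. Hence $\dist(x,y)>t$, which proves part~(b). \qed

\end{document}
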